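# The classification of DGAs with polynomial homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to quasi-isomorphism, the differential graded algebras over $\mathbb Z$ with homology $\mathbb F_p[x]$, for every prime $p$ and every degree $|x|>0$. This solves a problem left open by Dwyer, Greenlees and Iyengar. The answer depends only on the parity of $|x|$. In even degree the classes correspond to complete discrete valuation rings with residue field $\mathbb F_p$. In odd degree they correspond to certain formal thickenings of the affine line, which for odd $p$ amount to ramified quadratic extensions of local fields.

## 1. Introduction

A DGA is an associative, homologically graded differential graded algebra over $\mathbb Z$. We write $k[x_n]$ for the free associative $k$-algebra on a generator of degree $n$.

### Previous results

Dugger and Shipley [DS1] classified DGAs with exterior homology $\Lambda_{\mathbb F_p}[x_d]$ for $d>0$. Dwyer, Greenlees and Iyengar [DGI] treated $d=-1$, where the classes correspond to complete discrete valuation rings (DVRs) with residue field $\mathbb F_p$. They showed that the cases $d\le-2$ are equivalent to the following problem, which they left open.

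> Classify the DGAs with homology $\mathbb F_p[x_n]$ for $n\geq1$.

Bayındır [B] found the first non-formal example. The best results I know are those of Bayındır and Land [BL].

- For even $n$, they construct pairwise distinct DGAs $S^m_{nl}[\sqrt[l]{x_{nl}}]$, $l\ge1$, with homology $(\mathbb Z/m)[x_n]$. For prime powers $m$ they ask whether this list is complete.
- For even $n$, they show that exactly one DGA with homology $\mathbb F_p[x_n]$ has a non-formal $n$-th Postnikov section.
- They show that every DGA with homology $\mathbb F_p[x_n]$, $n\geq2p-2$, is formal as a ring spectrum.

The classification up to quasi-isomorphism remained open for every pair $(p,n)$.

### New results

**Theorem A.** *Let $n\ge2$ be even. Quasi-isomorphism classes of DGAs with homology $\mathbb F_p[x_n]$ are in bijection with isomorphism classes of complete DVRs with residue field $\mathbb F_p$.*

*More generally, let $m\geq2$ and $2\le N\le\infty$. The classes of DGAs with homology $(\mathbb Z/m)[x_n]/x_n^N$ are in bijection with isomorphism classes of pairs $(\mathcal O,I)$, where $\mathcal O$ is an $I$-adically complete commutative ring and $\operatorname{gr}_I\mathcal O\cong(\mathbb Z/m)[u]/u^N$ with $u$ in weight one.*

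Here $N=\infty$ means no truncation.

Call a commutative ring $\mathcal B$ a *quadratic thickening* if it has a nonzerodivisor $u$ such that:

- $\mathcal B$ is $u$-adically complete and $\mathcal B/u\cong\mathbb F_p[v]$;
- the image of $p/u$ in $\mathbb F_p[v]$ has degree exactly two.

The ideal $(u)$ is then the Jacobson radical of $\mathcal B$, so it is intrinsic.

**Theorem B.** *Let $n\geq1$ be odd.*

1. *For every $p$, quasi-isomorphism classes of DGAs with homology $\mathbb F_p[x_n]$ are in bijection with isomorphism classes of quadratic thickenings. There are infinitely many.*
2. *For odd $p$, they are also in bijection with isomorphism classes of pairs $(\mathcal O,[\varpi])$, where $\mathcal O$ is a complete DVR with residue field $\mathbb F_p$ and $[\varpi]$ is a uniformizer modulo squares of units.*

Section 7 draws several consequences. We complete the classification of DGAs with exterior homology over $\mathbb F_p$, and answer the question of Bayındır and Land negatively. We also classify the DG enhancements of periodic vector spaces and, for even $n$, the underlying ring spectra of the DGAs with homology $\mathbb F_p[x_n]$.

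### Method

A DGA with polynomial homology arises in work of Chan, Gotliboym, Klang and Wisdom [CGKW, §5]. To compute equivariant topological Hochschild homology, they recognize the geometric fixed points $H\underline{\mathbb Z}^{\Phi C_p}$, which have homology $\mathbb F_p[x_2]$, as a connective Tate construction. They then use rigidity of polynomial DGAs to replace it by a computable model.

This example illustrates our classification method. The ring $\mathbb Z[C_p]$ is a hypersurface, and its Tate construction is the endomorphism algebra of a matrix factorization. We vary the hypersurface and show that the resulting connective Tate constructions exhaust all DGAs with polynomial homology. We then show that any quasi-isomorphism between them yields a change of coordinates.

Matrix factorizations are due to Eisenbud [E]. The Koszul and diagonal factorizations below are as in Dyckerhoff [D]. The algebra $Q_w$ is a curved cobar construction in the sense of Positselski [P]. Power series modulo substitution also appear in Lazarev's classification of $A_\infty$-structures on two-cell complexes [L].

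## 2. Potentials and matrix models

Fix $m\geq2$ and $n\ge1$. Put $k=\mathbb Z/m$ and $R=\varprojlim\mathbb Z/m^j$.

If $m$ kills $H_*A$, then $A\to R\otimes A$ is a quasi-isomorphism. If $A$ is moreover an $R$-DGA, so is $R\otimes A\to A$. Thus the classifications over $\mathbb Z$ and over $R$ agree, and we work over $R$.

We use the standard model structure on $R$-DGAs [SS]. Every object is fibrant. A DGA whose underlying algebra is free on generators of positive degree is cofibrant. Brackets denote graded commutators.

For variables of even degree, let $R\{\cdots\}$ be the graded ring whose degree $d$ part consists of the formal power series all of whose monomials have degree $d$. We define a ring $S$, an element $u\in S_0$ and a list of variables $z=(z_i)$ as follows.

| | $S$ | degrees of the variables | $u$ | $z$ |
|---|---|---|---|---|
| $n$ even | $R\{t,y\}$ | $-2,\ n$ | $t^{n/2}y$ | $(t)$ |
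| $n$ odd | $R\{t,s,y\}$ | $-2,\ -n-1,\ 2n$ | $t^ny$ | $(t,s)$ |

Elements of negative degree lie in $(z)$, and elements of positive degree lie in $(y)$. For odd $n$ put $r=(n+1)/2$.

A *potential* is an element of $S_{-2}$ of the form
$$w=W\quad(n\text{ even}),\qquad w=W+sV+s^2y\quad(n\text{ odd}),$$
where
$$W(t,y)=tE(u),\qquad V(t,y)=t^ry\,b(u),\qquad E,b\in R[[u]],\quad E(0)=m.$$
For even $n$ we set $V=0$.

A *coordinate change* is an automorphism of $S$ given by a degree-preserving substitution $(z,y)\mapsto(\zeta,\eta)$ with invertible linear part. Two potentials are *equivalent* if a coordinate change carries one to the other.

Write $w=\sum z_iw_i$, with $w_1=E(u)$ and, for odd $n$, $w_2=V+sy$. Let $K$ be the exterior $S$-algebra on generators $\theta_i$ of odd degree $|z_i|+1$. Put $\iota_i=\partial/\partial\theta_i$. The operator
$$D=\sum_i(z_i\iota_i+w_i\theta_i)$$
has degree $-1$ and satisfies $D^2=w$. Since $w$ is central,
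$$A_w=(\operatorname{End}_S K,\ d=[D,-])$$
is a DGA. We have $d\theta_i=z_i$ and $d\iota_i=w_i$.

**Theorem 2.1.** *The assignment $w\mapsto A_w$ is a bijection from equivalence classes of potentials to quasi-isomorphism classes of DGAs with homology $k[x_n]$.*

The proof occupies the rest of this section and the next two.

**Lemma 2.2.** *We have $H_*A_w=k[\xi]$, where $\xi=y$ for even $n$ and $\xi=\iota_2-y\theta_2-(V/t)\theta_1$ for odd $n$.*

*Proof.* The monomials $\theta^I\iota^J$ form an $S$-basis of $A_w$. This identifies the complex $A_w$ with the tensor product of the Koszul complexes on $(z_i)$ and on $(w_i)$. The sequence $z$ is regular with quotient $R[y]$. Setting all $z_i$ and $\theta_i$ to zero in this basis therefore gives a quasi-isomorphism of complexes
$$\rho:A_w\to R[y]\otimes\Lambda(\iota_i),\qquad d\iota_1=m,\quad d\iota_2=0. \tag{1}$$
So $H_*A_w$ has a $k$-basis consisting of the $y^j$ and, for odd $n$, the $y^j\iota_2$. For odd $n$ we have $d\xi=0$, $\rho(\xi)=\iota_2$ and $\xi^2=-y$. ∎

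**Lemma 2.3.** *If a coordinate change $\phi=(\zeta,\eta)$ carries $w'$ to $w$, then there is a $\phi$-semilinear isomorphism of DGAs $A_{w'}\cong A_w$.*

*Proof.* Applying $\phi$ to the operator for $w'$ gives $\sum(\zeta_i\iota_i+\phi(w_i')\theta_i)$. Write $\zeta_i=\sum g_{ij}z_j$ with homogeneous $g_{ij}$. The matrix $g$ is invertible because its constant term is. The automorphism $\theta_i\mapsto\sum g_{ij}\theta_j$ of $K$ conjugates our operator to
$$\widetilde D=\sum(z_i\iota_i+\widetilde w_i\theta_i),\qquad \sum z_i\widetilde w_i=w.$$
For even $n$, this forces $\widetilde D=D$. For odd $n$, regularity of $(t,s)$ gives $(\widetilde w_1-w_1,\widetilde w_2-w_2)=h\cdot(s,-t)$ for some homogeneous $h$. Then $\widetilde D=(1+h\theta_1\theta_2)D(1+h\theta_1\theta_2)^{-1}$. ∎

## 3. Every DGA has a potential

Let $A$ be an $R$-DGA and let $T$ be a central variable of degree $-2$. Consider homogeneous series in $A[[T]]$,
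$$e=\sum_{i\ge1}e_iT^i,\qquad X=\sum_{i\ge0}X_iT^i,\qquad |e|=-1,\quad |X|=n.$$
Put $Y=X$ for even $n$ and $Y=-X^2$ for odd $n$. Let $\nabla=d+[e,-]$. For a potential $w$, define
$$F=de+e^2+W(T,Y),\qquad G=\nabla X-V(T,Y).$$
We call $(e,X)$ a *$w$-frame* if $F=G=0$. Subscripts on these series denote coefficients of powers of $T$.

The following identities hold for any derivation $d$ of degree $-1$, whether or not $d^2=0$:
$$\nabla F=d^2e+\nabla W(T,Y),\qquad \nabla G=d^2X+[F,X]-\nabla V(T,Y), \tag{2}$$
$$\nabla Y=G\quad(n\text{ even}),\qquad \nabla Y=XG-GX\quad(n\text{ odd}). \tag{3}$$
They follow from $\nabla(de+e^2)=d^2e$, from $\nabla^2=d^2+[de+e^2,-]$, and from the fact that $X$ commutes with $Y$.

Let $Q_w$ be the free graded $R$-algebra on the symbols $e_i$ and $X_i$, with the derivation $d$ defined by $F=G=0$. By (3), $\nabla Y=0$, so (2) gives $d^2=0$. The generators have positive degree, so $Q_w$ is cofibrant. DGA maps $Q_w\to A$ are exactly the $w$-frames in $A$.

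**Lemma 3.1.** $H_*Q_w=k[X_0]$.

*Proof.* Filter $Q_w$ by the number of letters $X_i$ in a word. The filtration is finite in each degree. The associated graded DGA $Q^0$ is given by
$$de+e^2=-mT,\qquad dX+[e,X]=0.$$
Let $C$ be the graded tensor product $\Lambda_R(e_1)\otimes R[X_0]$, with $de_1=-m$. Killing the other generators defines a DGA map $Q^0\to C$.

The DGA $Q^0/m$ is the cobar construction on the coalgebra dual to $k[T]\otimes k[\epsilon]/\epsilon^2$, where $|\epsilon|=-n-1$. By the Künneth formula, its homology is
$$\operatorname{Ext}_{k[T]}(k,k)\otimes\operatorname{Ext}_{k[\epsilon]/\epsilon^2}(k,k)\cong\Lambda_k(e_1)\otimes k[X_0].$$
The map $Q^0/m\to C/m$ is surjective on homology, hence bijective by counting.

The cone of $Q^0\to C$ is thus acyclic modulo $m$. It is bounded below and degreewise finite free, so it is acyclic by Nakayama's lemma. Hence $H_*Q^0=k[X_0]$. Since $X_0$ is a cycle in $Q_w$, the spectral sequence of the filtration collapses. ∎

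**Lemma 3.2.** *Suppose that $m=0$ in $H_0A$ and that $H_{\geq0}A$ is spanned by the powers of a class $x$ of degree $n$. Then, for some potential $w$, there is a $w$-frame in $A$ with $[X_0]=x$.*

*Proof.* Start with $e=0$, $W=mt$, $V=0$, and $X=X_0$ a cycle representing $x$. Suppose inductively that $F\equiv G\equiv0\pmod{T^i}$, with $i\geq1$.

By (3), $\nabla Y\equiv0\pmod{T^i}$. Since $t$ divides $W$ and $V$, both $\nabla W(T,Y)$ and $\nabla V(T,Y)$ vanish modulo $T^{i+1}$. So (2) gives
$$dF_i=0,\qquad dG_i=[F_i,X_0].$$
Note that every homology class of positive even degree is a multiple of a positive power of $[Y_0]$.

The cycle $F_i$ has degree $2i-2$. For $i=1$ it is the boundary $m$. For $i>1$ we make it a boundary by adding to $W$, if necessary, a monomial $ct^iy^j$ of degree $-2$ with $j\geq1$. We then alter $e_i$ so that $F_i=0$.

Now $G_i$ is a cycle of degree $n+2i-1$. For even $n$ this degree is odd, so $G_i$ is a boundary. For odd $n$ we make it a boundary by adding to $V$, if necessary, a monomial $ct^iy^j$ of degree $n-1$ with $j\geq1$. We then alter $X_i$ so that $G_i=0$. This does not change $F$ modulo $T^{i+1}$.

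The process converges $T$-adically. By homogeneity, the limits $W$ and $V$ have the form required of a potential. ∎

Frames in the matrix models are themselves matrix factorizations. For even $n$ put
$$Z=(T),\qquad\Delta=D+e.$$
For odd $n$, adjoin a variable $\sigma$ of degree $-n-1$ and put
$$Z=(T,\sigma),\qquad\Delta=D+e-\sigma X.$$
Then $\Delta$ is an odd operator on $K\otimes_SR\{z,y,Z\}$. Expanding $\Delta^2$ and using (3) shows that $(e,X)$ is a $w'$-frame in $A_w$ if and only if
$$\Delta^2=w(z,y)-w'(Z,Y),\qquad \Delta Y=Y\Delta. \tag{4}$$

**Lemma 3.3.** *There is a quasi-isomorphism $Q_w\to A_w$ sending $X_0$ to $\xi$.*

*Proof.* For even $n$, take $X=y$ and
$$\Delta=(t-T)\iota_1+\frac{w(t,y)-w(T,y)}{t-T}\,\theta_1.$$
For odd $n$, take
$$\Delta=(t-T)\iota_1+\frac{w(t,\sigma,y)-w(T,\sigma,y)}{t-T}\,\theta_1+(s-\sigma)\iota_2+\big(V(t,y)+(s+\sigma)y\big)\theta_2.$$
This has degree one in $\sigma$ and corresponds to
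$$X=\iota_2-y\theta_2-\frac{V(t,y)-V(T,y)}{t-T}\,\theta_1.$$
In both cases $\Delta|_{Z=0}=D$, $Y=y$, $X_0=\xi$, and (4) holds with $w'=w$. Now apply Lemmas 2.2 and 3.1. ∎

If $H_*A=k[x_n]$, these three lemmas give quasi-isomorphisms $A\leftarrow Q_w\to A_w$. This proves surjectivity in Theorem 2.1.

## 4. Quasi-isomorphisms yield coordinate changes

**Proposition 4.1.** *If $A_{w'}$ and $A_w$ are quasi-isomorphic, then $w'$ and $w$ are equivalent.*

The graph of the coordinate change will be the locus where one row of $\Delta$ vanishes.

*Proof.* By Lemma 3.3 and cofibrancy, there is a quasi-isomorphism $Q_{w'}\to A_w$. It is a solution of (4) for which $[X_0]$ generates $H_nA_w$.

Let $\varepsilon$ be the linear form on $K$ that takes the coefficient of $1$. Put
$$\alpha_i=\varepsilon(\Delta\theta_i)\in R\{z,y,Z\}.$$
Then $|\alpha_i|=|z_i|$ and $\alpha_i\equiv z_i\pmod{(Z)}$.

*Step 1: solve $\alpha=0$ for $Z$.* For $a\in A_w$, the reduction of $\varepsilon(a(\theta_i))$ modulo $(z)$ is the coefficient of $\iota_i$ in $\rho(a)$. Since $de_1=-m$, (1) shows that the coefficient of $\iota_1$ in $\rho(e_1)$ is $-1$. For odd $n$, $\rho(X_0)$ is a cycle generating $H_n$, so $\rho(X_0)=\lambda\iota_2$ with $\lambda\in R^\times$. Hence the Jacobian $(\partial\alpha_i/\partial Z_j)$ at the origin is
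$$(-1)\qquad\text{or}\qquad\begin{pmatrix}-1&0\\ *&-\lambda\end{pmatrix}.$$

The formal implicit function theorem gives a unique solution $Z=\zeta(z,y)$ of $\alpha=0$ without constant term. Successive approximation preserves degrees, so $\zeta_i\in S$ has degree $|z_i|$. The matrix $\partial\zeta/\partial z$ is invertible at the origin, because $\partial\alpha/\partial z$ is the identity there.

Substitute $Z=\zeta$ from now on. The form $\varepsilon\Delta$ vanishes on the $\theta_i$ by construction. It vanishes on the even part of $K$ because $\Delta$ is odd. So
$$\varepsilon\Delta=0.$$

*Step 2: $\varepsilon Y=\eta\varepsilon$ for some $\eta\in S$ of degree $|y|$.* For even $n$ this holds because $Y$ is even and the even part of $K$ has rank one.

For odd $n$, write $\varepsilon Y=\eta\varepsilon+\eta'\varepsilon'$, where $\varepsilon'$ takes the coefficient of $\theta_1\theta_2$. By (4),
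$$0=\varepsilon\Delta Y=\varepsilon Y\Delta=\eta'\,\varepsilon'\Delta.$$
The series $\varepsilon'(\Delta\theta_2)$ has constant term $E(0)=m$, so it is a nonzerodivisor. Hence $\eta'=0$.

*Step 3: conclude.* Applying $\varepsilon$ to the first equation of (4) gives
$$w(z,y)=w'(\zeta,\eta).$$
The cycle $Y_0$ is homologous to a unit multiple of $y$, and boundaries in the target of (1) are divisible by $m$. So the coefficient of $y$ in $\rho(Y_0)$ is a unit. Setting $z=0$, which forces $\zeta=0$, shows that this is also the coefficient of $y$ in $\eta$. Thus $(\zeta,\eta)$ is a coordinate change. ∎

This completes the proof of Theorem 2.1.

**Proposition 4.2.** *Let $n$ be even and $2\le N<\infty$. Every DGA with homology $k[x_n]/x_n^N$ is quasi-isomorphic to some $A_w/y^N$. Moreover, $A_{w'}/y^N\simeq A_w/y^N$ if and only if $\phi(w')\equiv w\pmod{y^N}$ for some coordinate change $\phi$.*

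*Proof.* The proof of Lemma 2.2 gives $H_*(A_w/y^N)=k[y]/y^N$. Given $A$ with this homology, Lemmas 3.1–3.3 identify both $A$ and a suitable $A_w/y^N$ with the Postnikov section $\tau_{\le n(N-1)}Q_w$.

An equivalence $A_{w'}/y^N\simeq A_w/y^N$ gives a map $Q_{w'}\to A_w/y^N$ sending $X_0$ to a generator of $H_n$. The proof of Proposition 4.1, read modulo $y^N$, produces $\phi$.

Conversely, if $\phi(w')\equiv w$, then $\phi(w')$ is a potential. Lemma 2.3 gives $A_{w'}/y^N\cong A_{\phi(w')}/y^N=A_w/y^N$. ∎

## 5. Proof of Theorem A

To $w=tE(u)$ attach
$$\mathcal O_w=R[[u]]/(E,u^N),\qquad I=(u).$$
The initial form $m$ of $E$ is a nonzerodivisor, so $\operatorname{gr}_I\mathcal O_w=k[u]/u^N$.

Conversely, let $(\mathcal O,I)$ be as in the theorem. Since $m\in I$, completeness makes $\mathcal O$ an $R$-algebra. A lift of $u$ gives a surjection $R[[u]]\to\mathcal O$ carrying $(u)$ onto $I$. Its kernel therefore contains a series $E$ with $E(0)=m$. The map $\mathcal O_{tE}\to\mathcal O$ is an isomorphism on associated graded rings, hence an isomorphism.

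The coordinate changes are the substitutions $t\mapsto th(u)$, $y\mapsto yg(u)$ with $h,g$ units. Such a substitution sends $tE'(u)$ to $t\,h\,E'(uh^{n/2}g)$. So $w$ and $w'$ are equivalent modulo $y^N$ exactly when
$$E(u)\equiv h(u)\,E'(u\gamma(u))\pmod{u^N} \tag{5}$$
for some units $h,\gamma\in R[[u]]$.

Condition (5) gives an isomorphism of pairs $\mathcal O_{w'}\to\mathcal O_w$. Conversely, any such isomorphism is continuous and sends $u$ to $u\gamma(u)$ for a unit $\gamma$. Then $E'(u\gamma)$ is a multiple of $E$ modulo $u^N$. The multiplier has constant term $1$, so (5) holds.

Theorem 2.1 and Proposition 4.2 now give the general statement. For $m=p$ and $N=\infty$, the pairs in question are exactly the complete DVRs with residue field $\mathbb F_p$, with their maximal ideals. ∎

The formal DGA has the frame $(0,x)$ for $w=mt$, so it corresponds to $k[[u]]/u^N$.

## 6. Proof of Theorem B

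Now $n$ is odd, $m=p$ and $R=\mathbb Z_p$.

### Part (1)

Let $\widehat S\supset S$ be the graded $y$-adic completion of $R[t^{\pm1},s,y]$. Put $v=s/t^r$. Then $\widehat S=U[t^{\pm1}]$, where $U=R[v][[u]]$, and
$$w=tf_w,\qquad f_w=E(u)+u\,b(u)v+uv^2.$$
Put $\mathcal B_w=U/(f_w)$. Its $u$-adic associated graded ring is $\mathbb F_p[v][u]$, and $-p/u$ reduces to a monic quadratic. So $\mathcal B_w$ is a quadratic thickening. By Theorem 2.1, the bijection follows from claims (a)–(c).

**(a) Every quadratic thickening is some $\mathcal B_w$.** Rescale $u$ by a unit of $R$. As in §5, we may then write $\mathcal B=U/(f)$ with $f=p+uq(v)+O(u^2)$ and $q$ monic of degree two.

For $j=2,3,\dots$ in turn, write the coefficient of $u^j$ in $f$ as $qa+a'$ with $\deg a'\le1$. The substitution $u\mapsto u-au^j$ replaces this coefficient by $a'$ and preserves the lower ones. These substitutions converge to an automorphism of $U$ that carries $f$ to some $f_w$.

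**(b) Equivalent potentials give isomorphic rings.** Suppose $w'(\zeta,\eta)=w$. Reducing modulo $y$ gives $\zeta_1\equiv t$, so $\zeta_1$ is invertible in $\widehat S$. Hence the coordinate change and its inverse extend to $\widehat S$. In degree zero we get an automorphism of $U$ carrying $(f_{w'})$ to $(f_w)$.

**(c) Isomorphic rings give equivalent potentials.** An isomorphism $\mathcal B_{w'}\to\mathcal B_w$ preserves $(u)$. The automorphisms of $\mathbb F_p[v]$ are affine and its units are constant. So the images of $u$ and $v$ lift to elements
$$u'=\gamma u+O(u^2),\qquad v'=\mu v+\nu+O(u)$$
of $U$, with $\gamma,\mu\in R^\times$ and $\nu\in R$.

The series $f_{w'}(u',v')$ is a multiple of $f_w$, and the multiplier is $1$ modulo $u$. So $h\,f_{w'}(u',v')=f_w$ for some $h=1+h_1(v)u+\cdots$. Comparing coefficients of $u$ gives $\deg h_1\le2$.

Define a triple in $\widehat S$ by
$$c=(c_1,c_2,c_3)=\big(th,\ (th)^rv',\ (th)^{-n}u'\big).$$
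Then $w'(c)=w$, and
$$c_1=c_1^0+y^2a_1,\qquad c_2=c_2^0+ya_2,\qquad c_3\equiv\gamma y\pmod{y^2}.$$
Here $a_1,a_2\in\widehat S$, while $c_1^0=t+tuh_1(v)$ and $c_2^0=\mu s+\nu t^r$ lie in $S$. It remains to remove the negative powers of $t$ from $c$ without changing $w'(c)$.

Consider the triples $c'$ in $\widehat S$ that have the same degrees as $c$ and satisfy $c'\equiv c\pmod y$. Divided differences give
$$w'(c)-w'(c')=\sum_{i=1}^3\delta_i\cdot(c_i-c_i'), \tag{6}$$
where the $\delta_i$ are fixed homogeneous series evaluated at $(c,c')$. Modulo $y$, they are the partial derivatives of $w'$ at $(t,c_2^0,0)$. In particular $\delta_2\equiv0$ and $\delta_3\equiv\kappa$, where $\kappa\in R[t,s]$ is quadratic in $s$ with leading coefficient $\mu^2$.

Division with remainder, one power of $y$ at a time, gives unique expressions
$$a_i=\delta_3g_i+a_i'\qquad(i=1,2)$$
with $a_i'$ of degree at most one in $s$. Define
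$$\Phi(c')=\big(c_1^0+y^2a_1',\ \ c_2^0+ya_2',\ \ c_3+y^2\delta_1g_1+y\delta_2g_2\big).$$
Changing $c'$ by $O(y^j)$ changes the $\delta_i,g_i,a_i'$ by $O(y^j)$, and so changes $\Phi(c')$ by $O(y^{j+1})$. Hence $\Phi$ has a fixed point $c'$. At this point
$$c-c'=\big(y^2\delta_3g_1,\ \ y\delta_3g_2,\ \ -y^2\delta_1g_1-y\delta_2g_2\big),$$
so (6) gives $w'(c')=w$.

A monomial $t^as^iy^j$ of negative degree with $i\le1\le j$ has $a\geq0$. Therefore $c_1',c_2'\in S$.

Write $c_3'=\sum_{j\geq1}\eta_jy^j$ with $\eta_j\in R[t^{\pm1},s]$. We have $\eta_1=\gamma$. Suppose $\eta_i\in R[t,s]$ for $i<j$. The coefficient of $y^j$ in $w'(c')=w$ shows that $\kappa\eta_j\in R[t,s]$. The prime $t$ does not divide $\kappa$, so $\eta_j\in R[t,s]$.

Thus $c'$ lies in $S$. Its linear part is triangular with diagonal $(1,\mu,\gamma)$, so it is a coordinate change. This proves (c).

Finally, take $f_w=p+u(v^2-u^{2j+1})$ for $j\geq0$. The intrinsic quotient $\mathcal B_w/(p/u)$ is $\mathbb F_p[v][[u]]/(v^2-u^{2j+1})$, which has colength $j$ in its normalization. So there are infinitely many classes. ∎

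### Part (2)

Let $p$ be odd. The substitution $s\mapsto s-V/2y$ brings any potential to the form $w=tE(u)+s^2y$. Attach to it the pair $(R[[u]]/(E),[u])$. By §5, every pair arises in this way.

Suppose the pairs attached to $w$ and $w'$ are isomorphic. As in (5), $E=h\,E'(u\gamma^2)$ for units $h,\gamma$ with $h(0)=1$. Since $p$ is odd, $h$ has a square root. With $g=\gamma h^{-n/2}$, the coordinate change $(th,\ s/g,\ yg^2)$ carries $w'$ to $w$.

Conversely, suppose a coordinate change satisfies
$$W+s^2y=W'(\zeta_1,\eta)+\zeta_2^2\eta.$$
As before, $\zeta_1\equiv t\pmod y$. Let $\mu$ be the coefficient of $s$ in $\zeta_2$, and let $\gamma$ be the coefficient of $y$ in $\eta$. Comparing coefficients of $s^2y$ gives $\mu^2\gamma\equiv1\pmod p$. By Hensel's lemma, $\eta=yg^2$ for some $g\in S_0$ with $g(0)\mu\equiv1\pmod p$. Hence
$$W-W'(\zeta_1,\eta)=y(g\zeta_2-s)(g\zeta_2+s).$$

The coefficient of $s$ in $g\zeta_2+s$ is $2$ modulo $p$, hence a unit. So we can solve $g\zeta_2+s=0$ for $s$ as a homogeneous series in $t,y$. After this substitution, $g$ is a unit of $R[[u]]$, and $\zeta_1=th(u)$ with $h(0)=1$. We obtain
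$$E=h\,E'(uh^ng^2).$$
Since $h$ is a square, the two pairs are isomorphic. ∎

## 7. Consequences

### Exterior homology

**Corollary 7.1.** *Let $d\geq2$. DGAs with homology $\Lambda_{\mathbb F_p}[x_{-d}]$ are classified by complete DVRs with residue field $\mathbb F_p$ when $d$ is odd, and by quadratic thickenings when $d$ is even.*

*Proof.* By [DGI, Proposition 6.1], their classes are in bijection with those of DGAs with homology $\mathbb F_p[x_{d-1}]$. ∎

These were the only remaining degrees in the problem of [DGI].

### Periodic DGAs and enhancements

**Corollary 7.2.** *Let $n\geq1$. Taking connective covers is a bijection from classes of DGAs with homology $k[x_n^{\pm1}]$ to classes of DGAs with homology $k[x_n]$.*

*Consequently, Theorems A and B classify up to quasi-equivalence the $\mathbb Z$-linear DG enhancements of the triangulated category of finitely generated graded $\mathbb F_p[x_n^{\pm1}]$-modules.*

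*Proof.* The DGA $A_w[y^{-1}]$ has homology $k[x_n^{\pm1}]$, and its connective cover is quasi-isomorphic to $A_w$. It suffices to show that every $A$ with this homology is of this form.

Lemma 3.2 gives a map $Q_w\to A$. Derived localization at an Ore set of homology classes induces the Ore localization on homology [BCL]. So the derived localization of $Q_w$ at $X_0$ has homology $k[X_0^{\pm1}]$. By its universal property it maps to both $A$ and $A_w[y^{-1}]$, and both maps are quasi-isomorphisms.

In the triangulated category, every object is a finite sum of shifts of one simple object. An enhancement therefore determines, and is determined by, the endomorphism DGA of a simple object. Every DGA with homology $\mathbb F_p[x_n^{\pm1}]$ occurs, by taking its perfect modules. ∎

For $n=1$ this is the category of finite-dimensional $\mathbb F_p$-vector spaces with identity shift. Schlichting [S] and Dugger–Shipley [DS2] distinguished two of its enhancements. The corollary lists them all.

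### The question of Bayındır and Land

Let $n$ be even. Write $A_{\mathcal O}$ for the DGA attached to a complete DVR $(\mathcal O,\mathfrak m)$. Let $l(\mathcal O)\in\{1,2,\dots,\infty\}$ be the valuation of $p$. For $j\geq1$, the section $\tau_{\le nj}A_{\mathcal O}$ corresponds under Theorem A to $\mathcal O/\mathfrak m^{j+1}$. It is therefore formal exactly when $j<l(\mathcal O)$.

**Corollary 7.3.** *For every $p$ and every even $n\geq2$, the DGAs $S^p_{nl}[\sqrt[l]{x_{nl}}]$, $l\geq1$, do not exhaust the DGAs with homology $\mathbb F_p[x_n]$.*

*Proof.* The $l$-th member receives a map from $S^p_{nl}$ that is nonzero on the polynomial generator. By [BL, §2], its first non-formal Postnikov section is therefore in degree $nl$. So the list contains exactly one DGA with $l(\mathcal O)=2$. But $\mathbb Q_p$ has two ramified quadratic extensions for odd $p$, and six for $p=2$. ∎

### The underlying ring spectra

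**Corollary 7.4.** *Let $n\geq2$ be even. Then $A_{\mathcal O}$ and $A_{\mathcal O'}$ are equivalent as ring spectra if and only if either $\mathcal O\cong\mathcal O'$, or both $nl(\mathcal O)$ and $nl(\mathcal O')$ are at least $2p-2$. The number of ring spectra underlying DGAs with homology $\mathbb F_p[x_n]$ is*
$$1+\sum_{1\le l\le(2p-4)/n}\gcd(l,p-1).$$

*Proof.* Put $l=l(\mathcal O)$ and $A=A_{\mathcal O}$. If $nl\geq2p-2$, then $\tau_{\le2p-4}A$ is formal. By [BL, Theorem A(2)], $A$ is formal as a ring spectrum whenever this section is.

Suppose $nl\le2p-4$. View DGAs as $H\mathbb Z$-algebras [Sh]. The spectrum $A$ is a sum of nonnegative shifts of $H\mathbb F_p$, and $\pi_i(H\mathbb Z\wedge H\mathbb F_p)=0$ for $0<i<2p-2$. So the $H\mathbb Z$-algebra map $H\mathbb Z\wedge A\to A$ is an isomorphism on homotopy through degree $2p-3$.

The ring spectrum $A$ thus determines the DGA $\tau_{\le nl}A$, and hence the ring $\mathcal O/\mathfrak m^{l+1}$. This ring determines $l$ and, for a uniformizer $\varpi$, the class of $\varpi^l/p$ in $\mathbb F_p^\times/(\mathbb F_p^\times)^l$. Since $l<p$, the ramification is tame. So this class determines $\mathcal O$, and all $\gcd(l,p-1)$ classes occur. ∎

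### The geometric fixed points

**Corollary 7.5.** *For $n=2$, the DGA $A_{\mathcal O}$ is the connective cover of the Tate endomorphism algebra of $\mathbb Z_p$ over $\mathbb Z_p\times_{\mathbb F_p}\mathcal O$. In particular, $H\underline{\mathbb Z}^{\Phi C_p}$ corresponds to $\mathbb Z_p[\zeta_p]$.*

*Proof.* Write $\mathcal O=\mathbb Z_p[[u]]/(E)$. The fibre product is $\Gamma=\mathbb Z_p[[u]]/(uE)$. Since $t=u/y$, the complex $(K[y^{-1}]/w,\ D)$ is the complete resolution
$$\cdots\xrightarrow{\,E\,}\Gamma\xrightarrow{\,u\,}\Gamma\xrightarrow{\,E\,}\Gamma\xrightarrow{\,u\,}\cdots$$
of $\Gamma/u=\mathbb Z_p$. Its endomorphism DGA computes $\widehat{\operatorname{Ext}}_\Gamma(\mathbb Z_p,\mathbb Z_p)$ [Bu], which is $\mathbb F_p$ in each even degree and zero otherwise.

The natural map from $A_w[y^{-1}]$ to this DGA is injective on homology, because $\mathbb F_p[y^{\pm1}]$ is a graded field. Hence it is a quasi-isomorphism.

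For $E=((1+u)^p-1)/u$ we have $\Gamma=\mathbb Z_p[C_p]$ and $\mathcal O=\mathbb Z_p[\zeta_p]$. Finally, $H\underline{\mathbb Z}^{\Phi C_p}\simeq\tau_{\geq0}\mathbb Z^{tC_p}$ by [CGKW, Proposition 5.2]. ∎

So $H\underline{\mathbb Z}^{\Phi C_p}$ is not formal over $\mathbb Z$. It is formal as an associative ring spectrum, since $nl=2p-2$. The formality assertion for it in [CGKW, Remark 5.6] should be read in the latter sense.
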